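\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pf}{\mathsf{P}_{\mathsf{F}}}
\newcommand{\Prnd}{\mathsf{P}_{\mathsf{F}}^{\mathrm{rnd}}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Fountain Codes with the Error Probability of Random Linear Codes and Maximum Likelihood Decoding below the $k^{3/2}$ Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper the cost of decoding $k$ input symbols at bounded overhead is studied, for a fixed field and with all the work of the decoder counted. It is first shown that inactivation decoding of a Raptor code needs $\Omega(\sqrt{k})$ inactivations, even if they are chosen optimally. This holds for every degree distribution when the outer code has rate at least $0.95$, and for the usual distributions at any constant rate. The customary decoder therefore cannot do with less than order $k^{3/2}$ operations. A fountain code that avoids this barrier is then constructed by placing the input symbols on a two-dimensional grid. It has no outer code and logarithmic average degree, and at every overhead its failure probability equals that of the linear random fountain code up to an arbitrary inverse polynomial in $k$. Its maximum likelihood decoder takes $k^{\omega/2+o(1)}$ operations, where $\omega$ is the exponent of matrix multiplication. This is $O(k^{1.186})$ by published bounds on $\omega$, and $k^{9/8+o(1)}$ by recent preprints. Within the same decoding time, binary block codes come within $O(1)$ bits of the finite-length limit of the erasure channel.
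\end{abstract}

\section{Introduction}

\IEEEPARstart{F}{ountain} codes \cite{byers} turn $k$ input symbols into an unbounded stream of output symbols, from any $k+\delta$ of which a receiver should be able to decode. A small overhead $\delta$ and a cheap decoder are competing goals. The linear random fountain code over $\F_q$ fails with probability below $q^{-\delta}/(q-1)$ for every $k$ \cite{liva}, but its decoder has to solve a dense linear system. Luby Transform (LT) codes \cite{luby} and Raptor codes \cite{raptor} are decoded iteratively in nearly linear time, but with an overhead that grows with $k$. Reed--Solomon codes have no overhead and fast decoders, but they need a field as large as the number of output symbols.

Standardized Raptor codes obtain a small overhead through maximum likelihood (ML) decoding, implemented as inactivation decoding \cite{monograph}. L\'azaro, Liva, Bauch and Paolini \cite{source} bounded the ML failure probability of Raptor codes with arbitrary outer codes. They used their bounds, together with the analysis of random inactivation in \cite{inact}, to search numerically for degree distributions that meet a target failure probability with few inactivations. Behind this design problem lies a basic question. \emph{How cheaply can a code over a fixed field be decoded, if it is to be as reliable as the linear random fountain code?}

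Sparse random codes reach bounded overhead \cite{bkw}, and Wiedemann's algorithm \cite{wiedemann} decodes them in essentially quadratic time. The same holds for the related matrices of \cite{dw}. The windowed codes of Studholme and Blake \cite{sb} confine each output symbol to an interval of order $\sqrt{k}$ input symbols, and have decoding cost of order $k^{3/2}$. RaptorQ is designed for order $\sqrt{k}$ inactivations \cite{monograph}. This keeps the number of operations on symbols small, but determining which operations to perform takes order $k^{3/2}$ operations in the field. To our knowledge, no fountain code over a fixed field was known to combine bounded overhead with a total decoding time of exponent below $3/2$.

In this paper the exponent $3/2$ is explained and then beaten. The results are the following.
\begin{itemize}
\item[i)] A \emph{grid fountain code} is introduced whose rank evolves exactly as that of the linear random fountain code, outside an event of probability $2^{-\lambda}$. Its average degree is $O(\lambda)$, for $\lambda$ as small as $\log_2(qk)$.
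\item[ii)] For $\lambda=O(\log k)$ this code has a deterministic ML decoder that uses $k^{\omega/2+o(1)}$ field operations in total. Symbols may be single bits.
\item[iii)] Raptor codes of overhead $o(\sqrt{k})$ need $\Omega(\sqrt{k})$ inactivations, under a mild condition on either the rate or the degree distribution. The bound allows any outer parity-check matrix and any inactivation strategy.
\item[iv)] In every linear fountain code of overhead $o(\sqrt{k})$, the two sides of any balanced cut share $\Omega(\sqrt{k})$ dimensions. The cuts of the grid code are optimal up to logarithmic factors.
\end{itemize}

The idea behind the construction is simple. The number of received symbols that fall on a group of $n$ input symbols fluctuates by about $\sqrt{n}$, and at bounded overhead no surplus may be lost. It has to pass through the boundary of the group to a place with a deficit. On a line this forces windows of width $\sqrt{k}$. In the plane a group of $n$ symbols has a boundary of order at least $\sqrt{n}$, so windows of polylogarithmic size suffice. The plane also has separators small enough for fast elimination.

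Several ingredients are due to others. The comparison of fluctuations with boundaries is the argument of Imry and Ma \cite{imryma}. The closest earlier use of it is by Gullans \emph{et al.} \cite{gullans}, who studied quantum codes generated by local random circuits. From heuristics and simulations they found that the erasure threshold becomes sharp at depth $\sqrt{N}$ in one dimension, and they conjectured depth $\log N$ in two. Our Lemma~\ref{lem:disc} is an elementary and weaker form of estimates known from planar matching \cite{akt,ls}. Low-weight vectors are treated as in \cite{bkw}, and the decoder is nested dissection \cite{george,lrt,ay}. The contribution here is the code, the proof that it has the rank law of a dense code, and the lower bounds.

Section~\ref{sec:prelim} collects preliminaries, and Section~\ref{sec:grid} proves two lemmas on grids. The codes are defined in Section~\ref{sec:codes}. The main results are stated in Section~\ref{sec:bounds} and proved in Section~\ref{sec:proofs}. Applications follow in Section~\ref{sec:examples} and conclusions in Section~\ref{sec:concl}.

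\section{Preliminaries}\label{sec:prelim}

\subsection{Linear Fountain Codes}

A linear fountain code is given by a distribution on $\F_q^k$. For an input $\vu\in\F_q^k$, each output symbol is an inner product $\langle\vg,\vu\rangle$, where the coefficient vectors $\vg$ are drawn independently from this distribution and are known to the receiver. Erasures are independent of the coefficient vectors. The received vectors $\vg_1,\vg_2,\dots$ are thus independent and identically distributed (i.i.d.).

Let $K_m$ be the space of all $\vu$ orthogonal to $\vg_1,\dots,\vg_m$, and let $r_m=k-\dim K_m$ be the rank. The ML failure probability at overhead $\delta\ge0$ is
\[
\Pf(\delta)=\Pr\{r_{k+\delta}<k\}.
\]
For the linear random fountain code, $\vg$ is uniform on $\F_q^k$, and \cite{liva}
\begin{equation}\label{eq:rnd}
\Prnd(\delta)=1-\prod_{i=\delta+1}^{\delta+k}(1-q^{-i})<\frac{q^{-\delta}}{q-1}.
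\end{equation}
Symbols may also be packets of field elements. A \emph{symbol operation} adds a scalar multiple of one symbol to another. If a symbol is one field element, this takes two field operations.

\subsection{Fast Elimination}

We fix $\tau\in(2,3]$ such that $n\times n$ matrices over $\F_q$ can be multiplied with $O(n^\tau)$ field operations. The reduced row echelon form of a matrix with at most $n$ rows and columns, together with a matrix that transforms it to this form, can then be computed with $O(n^\tau)$ field operations \cite[Ch.~16]{bcs}, \cite{jps}.

Every $\tau\in(\omega,3]$ is admissible. It is known that $\omega<2.371339$ \cite{adw}. Recent preprints give $\omega\le9/4$, first over $\mathbb{C}$ \cite{openai} and then over every field \cite{avz}. Our theorems hold for every admissible $\tau$ and do not depend on these preprints.

\subsection{Further Useful Results}

Let $X$ be binomial with parameters $n$ and $\beta$. If $\E X\le\mu$ and $0<t\le\mu$, Bernstein's inequality gives
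\begin{equation}\label{eq:bern}
\Pr\{|X-\E X|>t\}\le2e^{-t^2/(3\mu)}.
\end{equation}
Moreover \cite{bcv},
\begin{equation}\label{eq:atom}
\max_j\Pr\{X=j\}\le\bigl(n\beta(1-\beta)\bigr)^{-1/2}.
\end{equation}
The law of $X$ is unimodal. Hence, for an integer $t\ge 0$, the total variation distance between $X$ and $X+t$ is at most $t$ times the right-hand side of \eqref{eq:atom}.

\section{Results on Sets of Cells in a Grid}\label{sec:grid}

Let $\cG$ be a $2^L\times2^L$ grid with $M=4^L$ cells. Two cells are adjacent if they share a side. For $X\subseteq\cG$, let $\partial X$ be the set of adjacent pairs with exactly one cell in $X$, and let $\Gamma(X)$ be the set of cells outside $X$ that are adjacent to $X$. The set $\Gamma(X)$ is empty only for $X=\emptyset$ and $X=\cG$. The \emph{dyadic squares} of side $2^\ell$, $0\le\ell\le L$, are obtained by quartering $\cG$ repeatedly. For a function $\xi$ on the cells we write $\xi(X)=\sum_{c\in X}\xi(c)$.

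\begin{lemma}\label{lem:disc}
Suppose that $\xi(\cG)=0$ and that $|\xi(Q)|\le a2^\ell$ for every dyadic square $Q$ of side $2^\ell$. Then $|\xi(X)|\le aL|\partial X|$ for all $X\subseteq\cG$.
\end{lemma}
\begin{IEEEproof}
Let $f$ be the indicator of $X$ and $f_Q$ its average over $Q$. Consider a square $P$ of side $s$, and let $\partial_PX$ be the part of $\partial X$ inside $P$. The sum $\sum_{c\in P}|f(c)-f_P|$ equals $s^{-2}$ times the number of ordered pairs of cells of $P$ on which $f$ differs. Join each such pair by the path that runs first along a row and then along a column. The path meets $\partial_PX$, and a given adjacent pair lies on at most $s^3/2$ paths. Hence
\begin{equation}\label{eq:poinc}
\sum_{c\in P}|f(c)-f_P|\le\frac{s}{2}\,|\partial_PX|.
\end{equation}
Denote by $Q'$ the dyadic parent of $Q$. Since $\xi(\cG)=0$, telescoping gives
\[
\xi(X)=\sum_{\ell=0}^{L-1}\ \sum_{Q\text{ of side }2^\ell}\xi(Q)\,(f_Q-f_{Q'}).
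\]
We have $|f_Q-f_{Q'}|\le4^{-\ell}\sum_{c\in Q}|f(c)-f_{Q'}|$. By \eqref{eq:poinc}, the four children of a square $P$ of side $2^{\ell+1}$ contribute at most $a2^\ell\cdot4^{-\ell}\cdot2^\ell|\partial_PX|$ in absolute value. Each of the $L$ levels therefore contributes at most $a|\partial X|$.
\end{IEEEproof}

\begin{lemma}\label{lem:count}
For $t\ge1$, at most $(16M)^t$ sets $X\subseteq\cG$ satisfy $|\Gamma(X)|=t$.
\end{lemma}
\begin{IEEEproof}
There are at most $M^t$ choices of $\Gamma=\Gamma(X)$, and $X$ is a union of connected components of $\cG\setminus\Gamma$. Each component is adjacent to $\Gamma$, so there are at most $4t$ components.
\end{IEEEproof}

\section{Code Constructions}\label{sec:codes}

\subsection{Grid Fountain Codes}

Let $k\ge2$, let $\lambda\ge\log_2(qk)$ be an integer, and set
\[
D=700\lambda,\qquad B=\lceil1600\,\lambda\log_2^2k\rceil,\qquad\theta=D/B.
\]
We assume $B\le k$. No attempt is made to optimize the constants. Let $L$ be the largest integer with $4^LB\le k$. The input symbols are divided as evenly as possible among the cells of $\cG$. The number $b(c)$ of symbols in cell $c$ then satisfies $B\le b(c)\le4B$. The \emph{window} of $c$ consists of the symbols in $c$ and in the cells adjacent to it.

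Each output symbol is generated as follows.
\begin{enumerate}
\item An \emph{anchor} cell is drawn, cell $c$ having probability $b(c)/k$.
\item Each symbol in the window of the anchor is selected independently with probability $\theta$.
\item The selected symbols receive independent uniform coefficients in $\F_q$. All other coefficients are zero.
\end{enumerate}
There is no outer code. A window has at most $20B$ symbols, so the average degree is at most $20D=O(\lambda)$.

\subsection{Raptor Codes and Inactivations}

We use the model of \cite{source}. The outer code is given by an $(h-k)\times h$ parity-check matrix, and its design rate is $R=k/h$. Each output symbol has a degree $j$ drawn from a distribution $\Omega=(\Omega_1,\Omega_2,\dots)$ and a uniformly random set of $j$ neighbors among the $h$ intermediate symbols. The law of its nonzero coefficients is arbitrary. With $m=k+\delta$ received symbols, the decoder has $h+\delta$ equations in $h$ unknowns, and it fails when their rank is less than $h$.

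Let $J$ be a set of intermediate symbols, which are marked initially. Whenever an equation contains exactly one unmarked symbol, that symbol is marked. We call $J$ \emph{sufficient} if all symbols are marked in the end, and we denote by $\alpha$ the smallest size of a sufficient set. The symbols inactivated by any inactivation decoder form a sufficient set. Hence $\alpha$ is a lower bound for every strategy, including an exhaustive search.

\section{Bounds on the Error Probability and on the Decoding Complexity}\label{sec:bounds}

The main results are stated in this section and proved in the next. The first one says that confining the output symbols to small planar windows costs no overhead.

\begin{theorem}\label{th:rank}
The grid fountain code and the linear random fountain code can be coupled so that, with probability at least $1-2^{-\lambda}$, their ranks $r_m$ agree for all $m$. In particular,
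\[
\bigl|\Pf(\delta)-\Prnd(\delta)\bigr|\le2^{-\lambda}\qquad\text{for all }\delta\ge0,
\]
and the mean overhead is $\sum_{i\ge1}(q^i-1)^{-1}+O(k2^{-\lambda})$.
\end{theorem}

\begin{theorem}\label{th:dec}
There is a deterministic decoder for the grid fountain code which, given any $m=O(k)$ output symbols, recovers the input if $r_m=k$ and reports failure otherwise. It uses
\[
O\bigl((k\lambda\log^2k)^{\tau/2}\bigr)
\]
field operations on the coefficients, and $O(k\lambda\log^3k)$ symbol operations.
\end{theorem}

The choice $q=2$ and $\lambda=\lceil3\log_2k\rceil$ gives the following.

\begin{corollary}\label{cor:main}
For all large $k$ there is a binary fountain code with average degree $O(\log k)$, with $\Pf(\delta)\le2^{-\delta}+k^{-3}$ for all $\delta\ge0$, and with mean overhead $1.606\ldots+o(1)$, whose ML decoder uses $k^{\omega/2+o(1)}$ bit operations when the symbols are bits.
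\end{corollary}

\begin{remark}
The degree $O(\lambda)$ is optimal for a code without an outer code. If the average degree is $\Delta\le k/2$, some input symbol is used with probability at most $\Delta/k$. Then $\Pf(\lambda)\ge(1-\Delta/k)^{2k}\ge2^{-4\Delta}$, whereas the grid code has $\Pf(\lambda)\le2^{1-\lambda}$.
\end{remark}

We turn to lower bounds. The next theorem states that a Raptor code cannot have both few inactivations and a small failure probability.

\begin{theorem}\label{th:inact}
Fix an integer $d\ge1$ and a number $\nu>0$. Consider a Raptor code over any finite field that satisfies one of the following conditions:
\begin{itemize}
\item[(a)] $R\ge\nu$, $\ \sum_{j\le d}\Omega_j\ge\nu$ and $\sum_{j\ge d+2}\Omega_j\ge\nu$;
\item[(b)] $R\ge0.95$, with $\Omega$ arbitrary.
\end{itemize}
Then, for all integers $I,\delta\ge0$ and $k+\delta$ received symbols,
\begin{equation}\label{eq:inact}
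\Pf(\delta)\ge\Pr\{\alpha\le I\}-C\,\frac{I+\delta}{\sqrt{k}}-o(1).
\end{equation}
The constant $C$ and the term $o(1)$, as $k\to\infty$, depend only on $d$ and $\nu$.
\end{theorem}

Thus, if $\Pf(\delta)\le1/4$ for some $\delta=o(\sqrt{k})$, then $\alpha=\Omega(\sqrt{k})$ with probability at least $1/2$. The customary decoder tabulates the dependence of all $h$ symbols on all inactive ones. This takes order $h\alpha=\Omega(k^{3/2})$ field operations, however fast the final dense system is solved.

\begin{remark}\label{rem:met}
The bound is uniform in the parity-check matrix, so it holds for ensembles of outer codes. It also holds for the multi-edge type constructions of \cite{source}, when the type~$B$ symbols are permanently inactive and are counted in $\alpha$. In the proof, every set $J$ then contains the type~$B$ symbols, and degrees and fractions of symbols refer to type~$A$.
\end{remark}

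The last bound applies to every linear fountain code, with or without an outer code.

\begin{theorem}\label{th:cut}
Divide the possible coefficient vectors of a linear fountain code into two classes, each of probability at least $\nu$. Let $U_1,U_2\subseteq\F_q^k$ be their spans, and let $\kappa=\dim(U_1\cap U_2)$. Then
\[
1-\Pf(\delta)\le(\kappa+\delta+1)\sqrt{2/(\nu k)}.
\]
\end{theorem}

For $L\ge1$, dividing the anchors of the grid code into a left and a right half gives $\kappa\le8\sqrt{kB}$. By Theorem~\ref{th:cut}, no other arrangement of the symbols has balanced cuts that are smaller by more than a logarithmic power when $\lambda=O(\log k)$. On a line, windows of width $\Omega(\sqrt{k})$ are necessary.

\section{Derivation of the Bounds}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{th:rank}}

We stop the receiver shortly before it has $k$ symbols, and show that every input it cannot yet distinguish from zero has large weight in every cell. From then on the code behaves like a dense one. Set
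\[
d_0=2\lambda,\quad m_0=k-d_0,\quad\eta=e^{-D/100},\quad\zeta=2^{-9\lambda}.
\]
Note that $\eta\le2^{-10\lambda}$, so that $qk\eta\le\zeta$. Also $d_0\le B/4$ and $\lambda\ge11$. Let $n(c)$ be the number of symbols anchored at $c$ among the first $m_0$ received ones.

\begin{lemma}\label{lem:bal}
With probability at least $1-2^{-2\lambda}$, we have $n(c)\ge B/2$ for every cell $c$, and
\begin{equation}\label{eq:hall}
n\bigl(X\cup\Gamma(X)\bigr)\ge b(X)+\tfrac12B\,|\Gamma(X)|
\end{equation}
for every set $X$ other than $\emptyset$ and $\cG$.
\end{lemma}
\begin{IEEEproof}
The case $L=0$ is trivial. Otherwise let $\xi(c)=n(c)-m_0b(c)/k$ and $a=B/(16L)$. Then $\xi(\cG)=0$. For a dyadic square $Q$ of side $2^\ell$, the count $n(Q)$ is binomial with mean at most $4B\cdot4^\ell$. Since $L\le\frac12\log_2k$, inequality \eqref{eq:bern} gives
\[
\Pr\{|\xi(Q)|>a2^\ell\}\le2e^{-B/(3072L^2)}\le2\cdot2^{-3\lambda}.
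\]
There are at most $k/2\le2^{\lambda-1}$ dyadic squares. Hence the hypothesis of Lemma~\ref{lem:disc} holds with probability at least $1-2^{-2\lambda}$, and we assume it.

For every set $Y$ we have $n(Y)\ge b(Y)-d_0+\xi(Y)$. For a single cell this is at least $B-B/4-B/16\ge B/2$. Now let $Y=X\cup\Gamma(X)$ and $t=|\Gamma(X)|\ge1$. Every pair in $\partial Y$ has a cell in $\Gamma(X)$, so $|\partial Y|\le4t$, and Lemma~\ref{lem:disc} gives $|\xi(Y)|\le Bt/4$. As $b(Y)\ge b(X)+Bt$ and $d_0\le Bt/4$, \eqref{eq:hall} follows.
\end{IEEEproof}

If $\vu$ has Hamming weight $w$ in the window of the anchor, the output symbol is zero with probability
\begin{equation}\label{eq:pi}
\pi_w=\frac1q+\Bigl(1-\frac1q\Bigr)(1-\theta)^w .
\end{equation}
Indeed, the symbol is uniform as soon as one nonzero position is selected. We call a cell \emph{heavy} for $\vu$ if $\vu$ has weight at least $B/100$ in it, and \emph{light} otherwise. If the window contains a heavy cell, then
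\begin{equation}\label{eq:heavy}
(1-\theta)^w\le\eta\qquad\text{and}\qquad\pi_w\le(1+q\eta)/q .
\end{equation}

\begin{lemma}\label{lem:light}
A cell has at most $q^{B/8}$ light contents. The sum of $\pi_w^{B/2}$ over its nonzero light contents, where $w$ is the weight of the content, is at most $\eta$.
\end{lemma}
\begin{IEEEproof}
The number of light contents is at most
\[
\sum_{w\le B/100}\binom{4B}{w}q^w\le(400\,e\,q)^{B/100}\le q^{12B/100}\le q^{B/8}.
\]
Next let $p(y)=1/q+(1-1/q)e^{-y}$, so that $\pi_w\le p(\theta w)$. The function $\ln p$ is convex and decreasing, with $p(0)=1$ and $p(2\ln q)\le5/(4q)\le q^{-1/2}$. Therefore $p(y)\le\max\{e^{-y/4},q^{-1/2}\}$ for all $y\ge0$, and
\[
\pi_w^{B/2}\le e^{-Dw/8}+q^{-B/4}.
\]
At most $(qk)^w\le2^{\lambda w}$ contents have weight $w$. The sum is thus at most $\sum_{w\ge1}(2^\lambda e^{-D/8})^w+q^{-B/8}\le\eta$.
\end{IEEEproof}

\begin{lemma}\label{lem:kernel}
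With probability at least $1-4\cdot2^{-2\lambda}$, the space $K_{m_0}$ has dimension $d_0$, and every cell is heavy for each of its nonzero vectors.
\end{lemma}
\begin{IEEEproof}
We condition on anchors that satisfy Lemma~\ref{lem:bal}. The coefficient vectors remain independent. For $X\subseteq\cG$, let $N_X$ be the expected number of vectors in $K_{m_0}$ whose set of heavy cells is exactly $X$. Write $\Gamma=\Gamma(X)$.

Fix a vector with heavy set $X$. The symbols anchored in $X\cup\Gamma$ obey \eqref{eq:heavy}. For a cell $c$ outside $X\cup\Gamma$, in which the vector has weight $w$, the symbols anchored at $c$ are all zero with probability at most $\pi_w^{B/2}$. This is because $n(c)\ge B/2$ and $\pi_w$ decreases in $w$. The product of these bounds can be summed over the contents of each cell separately. By Lemma~\ref{lem:light},
\begin{equation}\label{eq:NX}
N_X\le q^{b(X)}\,q^{B|\Gamma|/8}\Bigl(\frac{1+q\eta}{q}\Bigr)^{n(X\cup\Gamma)}(1+\eta)^{M-|X\cup\Gamma|}.
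\end{equation}
We have $(1+q\eta)^k\le1+2\zeta$ and $(1+\eta)^M\le1+\zeta$. Consequently
\[
N_\emptyset\le1+\zeta,\qquad N_{\cG}\le q^{d_0}(1+2\zeta).
\]
For every other $X$, \eqref{eq:hall} and \eqref{eq:NX} give $N_X\le2q^{-3B|\Gamma|/8}$. By Lemma~\ref{lem:count},
\[
\sum_{X\ne\emptyset,\cG}N_X\le2\sum_{t\ge1}\bigl(16k\,2^{-3B/8}\bigr)^t\le\zeta .
\]
The zero vector contributes $1$ to $N_\emptyset$. Hence $K_{m_0}$ contains a nonzero vector with a light cell with probability at most $2\zeta$.

Finally, $|K_{m_0}|-q^{d_0}$ is never negative, and it is at least $q^{d_0}$ when $\dim K_{m_0}>d_0$. Its expectation is at most $2+2\zeta q^{d_0}$. By Markov's inequality,
\[
\Pr\{\dim K_{m_0}>d_0\}\le2q^{-d_0}+2\zeta .
\]
Together with Lemma~\ref{lem:bal}, the exceptional probabilities add up to at most $3\cdot2^{-2\lambda}+4\zeta\le4\cdot2^{-2\lambda}$.
\end{IEEEproof}

We can now construct the coupling. On the event of Lemma~\ref{lem:kernel}, $r_m=m$ for all $m\le m_0$. The same is true for the linear random code, except with probability at most $\sum_{i<m_0}q^{i-k}\le2^{-2\lambda}$. Assume that both events occur.

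Let $m\ge m_0$, condition on the past, and write $K=K_m$ and $i=\dim K$. Let $p$ be the probability that $\vg_{m+1}$ is orthogonal to $K$, which is the probability that the rank does not increase. The number of $\vu\in K$ with $\langle\vg_{m+1},\vu\rangle=0$ is $|K|$ in that case and $|K|/q$ otherwise. Taking expectations and using \eqref{eq:pi}, we obtain
\[
p=q^{-i}\sum_{\vu\in K}\E\,(1-\theta)^{w(\vu)},
\]
where $w(\vu)$ is the weight of $\vu$ in the random window. The zero vector contributes $1$ to the sum. Every other term lies in $[0,\eta]$ by \eqref{eq:heavy}, because $K\subseteq K_{m_0}$. Hence $q^{-i}\le p\le q^{-i}+\eta$, with $p=1$ for $i=0$. For the linear random code the corresponding probability is exactly $q^{-i}$.

Each step can therefore be coupled with an error of at most $\eta$. The linear random code goes from dimension $d_0$ to dimension $0$ in an expected number $\sum_{i=1}^{d_0}(1-q^{-i})^{-1}\le2d_0$ of steps. The ranks thus differ at some time with probability at most
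\[
5\cdot2^{-2\lambda}+2d_0\eta\le2^{-\lambda}.
\]

The mean overhead is $\sum_{\delta\ge0}\Pf(\delta)$. The terms with $\delta<\lambda$ differ from those of the linear random code by at most $\lambda2^{-\lambda}$ in total. By \eqref{eq:rnd} we have $\Pf(\lambda)\le2^{1-\lambda}$, so $j$ disjoint batches of $k+\lambda$ symbols all fail with probability at most $2^{(1-\lambda)j}$. The remaining terms therefore sum to $O(k2^{-\lambda})$, for either code. The linear random code has mean overhead $\sum_{i=1}^k(q^i-1)^{-1}$, which completes the proof. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:dec}}

For a dyadic square $Q$ of side $2^\ell$, call a cell of $Q$ \emph{interior} if all cells adjacent to it lie in $Q$. The \emph{frame} of $Q$ consists of $\Gamma(Q)$ and of the cells of $Q$ that are not interior. It has at most $8\cdot2^\ell$ cells, and hence at most $32B\cdot2^\ell$ symbols. Equations anchored in $Q$ involve only interior and frame symbols. Interior symbols occur in no other equation.

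The decoder treats the dyadic squares from the smallest to the largest. Unless it reports failure, it replaces the equations anchored in $Q$ by an equivalent system with two parts. The first part has one stored pivot equation for each interior symbol. The second, the \emph{residual system} of $Q$, consists of linearly independent equations in the frame symbols alone.

The input system of a single cell consists of the equations anchored there. The input system of a larger square $Q$ is the union of the residual systems of its four children. It has at most $64B\cdot2^\ell$ equations and unknowns. It involves no symbol that is interior to a child, since the frame of one child does not meet the interior of another. Its unknowns are frame symbols of $Q$ and \emph{new} symbols, meaning symbols interior to $Q$ but to none of its children.

The decoder brings the input system to reduced row echelon form, with the new symbols ordered first. If every new symbol is a pivot, it stores their equations and passes on the other nonzero equations as the residual system. Zero rows can be dropped because the received equations are consistent.

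If some new symbol is not a pivot, the decoder reports failure, and this is correct. To see it, set that symbol to $1$, and set to $0$ all other non-pivot new symbols and all symbols not interior to $Q$. The remaining symbols are determined by the pivot equations of $Q$ and of its descendants. The result is a nonzero vector of $K_m$.

Every cell is interior to $\cG$. If no failure is reported, each input symbol thus has a pivot equation, and substitution from the largest square to the smallest yields the unique solution.

It remains to count operations. A square of side $2^\ell$ with $\ell\ge1$ takes $O((B2^\ell)^\tau)$ field operations. Applying its transformation to the received symbols and substituting back takes $O((B2^\ell)^2)$ symbol operations. In a single cell there are at most $20B$ unknowns, and the equations are absorbed into an echelon basis in batches of $20B$. There are $O(m/B+M)=O(4^L)$ batches in all, so the same bounds hold on average for $\ell=0$. Since $\tau>2$ and $4^LB\le k$, the number of field operations is of order
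\[
\sum_{\ell=0}^L4^{L-\ell}(B2^\ell)^\tau=O\bigl((B2^L)^\tau\bigr)=O\bigl((kB)^{\tau/2}\bigr).
\]
The number of symbol operations is of order $(L+1)4^LB^2=O(kB\log k)$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:inact}}

We may assume $I+\delta\le\sqrt{k}$, since otherwise \eqref{eq:inact} is trivial for $C\ge1$. Then $m\le2k$ and $h=O(k)$. We say that an equation lies \emph{inside} a set if all its unknowns belong to that set. The plan is to find a set with nearly as many equations inside as unknowns, and to overload it by a change that is statistically hard to detect.

Fix $x\in(0,1/2]$ and let $s=\lfloor xh\rfloor$. From a set $J$ with $|J|\le I$, grow a larger set one symbol at a time. If some equation has exactly one unknown outside the current set, add the least such unknown. Otherwise add the least symbol outside the set. Let $S_J$ be the set obtained when the size reaches $s$. If $J$ is sufficient, the second rule is never used, and each step brings a new equation inside. In that case
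\begin{equation}\label{eq:tight}
\text{at least }s-I\text{ equations lie inside }S_J .
\end{equation}

\begin{lemma}\label{lem:explore}
Fix $j_0\ge2$, and let $m'$ be the number of received symbols of degree at least $j_0$. With probability $1-o(1)$, for all $J$ with $|J|\le I$, at most $j_0x^{j_0-1}m'+k^{0.9}$ of these symbols lie inside $S_J$.
\end{lemma}
\begin{IEEEproof}
Fix $J$ and condition on all degrees. We defer decisions as in \cite{luby,kls}. A received symbol is \emph{released} once at most one of its neighbors is outside the current set $S$. At each step we reveal the neighbors in $S$ of all received symbols, and all neighbors of the released ones. This information determines the next symbol to be added.

By induction, the unrevealed neighbor sets are conditionally independent, and each is a uniform subset of the complement of $S$ of known size $r\ge2$. In the next step this size drops by one with probability $r/(h-|S|)$, independently for different received symbols. These probabilities do not depend on which symbol is added. The events of being released by the time $|S|=s$ are therefore independent, and have the same probabilities as for a fixed set of size $s$.

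For degree $j\ge j_0$ this probability is at most $jx^{j-1}\le j_0x^{j_0-1}$. A symbol inside $S_J$ has been released. By Hoeffding's inequality, the claim fails for $J$ with probability at most $\exp(-k^{0.8})$. There are only $\exp(O(\sqrt{k}\log k))$ sets $J$.
\end{IEEEproof}

Assume condition (a). Call an output symbol \emph{short} if its degree is at most $d$, and \emph{long} if its degree is at least $d+2$. Set
\[
x=\frac1{4(d+2)},\qquad t=\bigl\lceil2x^{-d}(I+\delta+1)+k^{1/4}\bigr\rceil .
\]
With probability $1-o(1)$, at least $\nu k/2\ge t$ received symbols are long. We form a \emph{modified system} by choosing $t$ of them uniformly at random and replacing them by independent output symbols conditioned to be short. If there are fewer than $t$, nothing is changed.

Suppose that the original system has $\alpha\le I$. Take a sufficient set $J$ with $|J|\le I$, chosen as a function of that system. By Lemma~\ref{lem:explore} with $j_0=d+2$, outside an event of probability $o(1)$ the fraction of long symbols inside $S_J$ is at most $x^d/4+o(1)$. Each new short symbol lies inside $S_J$ with probability at least $x^d-o(1)$. Since $t\to\infty$, Chebyshev's inequality shows that, with probability $1-o(1)$, the modification raises the number of equations inside $S_J$ by at least
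\[
tx^d/2\ge I+\delta+1 .
\]
By \eqref{eq:tight}, at least $s+\delta+1$ equations then lie inside $S_J$. Their rank is at most $s$, and there are at most $h-s-1$ other equations. Hence
\begin{equation}\label{eq:mod}
\Pr\{\text{the modified system fails}\}\ge\Pr\{\alpha\le I\}-o(1).
\end{equation}

We now compare the laws of the two systems. Given the numbers of short and long symbols, they are the same: the positions of the classes are uniformly arranged, and the symbols are independent with the laws of their classes. The total number $n$ of short and long symbols is not changed by the modification, and $n\ge\nu k$ with probability $1-o(1)$. Given $n$, the number of short symbols is binomial with a parameter in $[\nu,1-\nu]$, and the modification shifts it by $t$. By \eqref{eq:atom}, the total variation distance between the two laws is
\[
O(t/\sqrt{k})+o(1)=O\bigl((I+\delta)/\sqrt{k}\bigr)+o(1).
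\]
Together with \eqref{eq:mod}, this proves \eqref{eq:inact}.

Assume now condition (b). If $\Omega_1+\Omega_2$ and $\sum_{j\ge4}\Omega_j$ are both at least $0.005$, then (a) holds with $d=2$ and $\nu=0.005$. Two cases remain.

Let $\Omega_1+\Omega_2<0.005$. We apply Lemma~\ref{lem:explore} with $x=1/5$ and $j_0=3$. With probability $1-o(1)$, every $S_J$ has at most
\[
(h-k)+0.005k+0.12k+o(k)\le0.175h+o(h)
\]
equations inside. This contradicts \eqref{eq:tight}, so $\Pr\{\alpha\le I\}=o(1)$.

Finally, let $\sum_{j\ge4}\Omega_j<0.005$. An intermediate symbol is missed by all received symbols of degree at most $3$ with probability at least $(1-3/h)^m$. By the bounded differences inequality, at least $he^{-3R}-o(h)$ symbols are missed, with probability $1-o(1)$. They occur in at most $(1-R+0.005)h+o(h)$ equations. Since $e^{-3R}-(1-R)>0.007$ for $R\ge0.95$, their columns are linearly dependent, and $\Pf(\delta)=1-o(1)$. In both cases \eqref{eq:inact} holds. \hfill$\blacksquare$

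\subsection{Proof of Theorem~\ref{th:cut}}

If $U_1+U_2\ne\F_q^k$, decoding always fails. Otherwise $\dim U_1+\dim U_2=k+\kappa$. Let $m_1$ and $m_2$ be the numbers of received symbols in the two classes, so that $m_1+m_2=k+\delta$. Full rank requires $m_1+\dim U_2\ge k$ and $m_2+\dim U_1\ge k$, that is,
\[
\dim U_1-\kappa\le m_1\le\dim U_1+\delta .
\]
The variable $m_1$ is binomial with variance at least $\nu k/2$, and \eqref{eq:atom} gives the claim. \hfill$\blacksquare$

\section{Examples of Application}\label{sec:examples}

\subsection{Block Codes for the Binary Erasure Channel}

Fix an erasure probability $p\in(0,1)$ and a block error probability $\varepsilon\in(0,1)$. The best code of length $n$, with no limit on complexity, carries $k^*(n)+O(1)$ bits \cite{ppv}, where
\[
k^*(n)=n(1-p)-\sqrt{np(1-p)}\;\mathsf{Q}^{-1}(\varepsilon)
\]
and $\mathsf{Q}$ is the Gaussian tail function. Polar codes with large kernels have quasi-linear complexity and approach the exponent $1/2$ of the second term \cite{fazeli}. Grid codes attain the whole expansion.

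\begin{corollary}\label{cor:bec}
There are binary linear codes of length $n$ and dimension $k^*(n)-O(1)$ with block error probability at most $\varepsilon$, which are encoded with $O(n\log n)$ and decoded with $n^{\omega/2+o(1)}$ bit operations.
\end{corollary}
\begin{IEEEproof}
Let $k=\lfloor k^*(n)-A\rfloor$ for a constant $A$, and take the first $n$ output symbols of the code in Corollary~\ref{cor:main}. The number $N$ of received symbols is binomial. By \eqref{eq:atom}, the average error probability is at most
\begin{align*}
&\Pr\{N\le k\}+\sum_{j\ge1}2^{-j}\Pr\{N=k+j\}+k^{-3}\\
&\qquad=\Pr\{N\le k\}+O(n^{-1/2}).
\end{align*}
By the Berry--Esseen theorem, this is at most $\varepsilon-n^{-1/2}$ if $A$ is large enough and $n$ is large. By \eqref{eq:bern}, the generator matrix has more than $40Dn$ nonzero entries with exponentially small probability. Hence some realization has at most $40Dn$ nonzero entries and error probability at most $\varepsilon$. Theorem~\ref{th:dec} supplies its decoder.
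\end{IEEEproof}

\subsection{Raptor Codes Used in Practice}

The degree distribution of the R10 code has mass about $0.47$ on degrees at most $2$ and about $0.32$ on degrees at least $4$. Together with the three optimized distributions in \cite{source}, it satisfies the degree conditions in Theorem~\ref{th:inact}(a) with $d=2$ and $\nu=1/4$. So does the ideal soliton distribution for large $k$. By Remark~\ref{rem:met}, permanent inactivation does not escape the bound. Optimizing the outer code and the degree distribution, as in \cite{source}, can therefore reduce the number of inactivations, but within the range of Theorem~\ref{th:inact} it cannot reduce it below the order $\sqrt{k}$ for which RaptorQ is designed.

\section{Conclusions}\label{sec:concl}

We have shown that the failure probability of the linear random fountain code can be attained over any fixed field, up to an inverse polynomial term, with logarithmic encoding cost per symbol and with $k^{\omega/2+o(1)}$ decoding operations in total. We have also shown that inactivation decoding of Raptor codes needs $\Omega(\sqrt{k})$ inactivations at such overheads.

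The results are asymptotic. Our constants are large, and the exponent below $3/2$ relies on fast matrix multiplication, so no advantage over RaptorQ is claimed at standardized block lengths. We have not obtained nearly linear decoding time, which Theorem~\ref{th:dec} gives only if $\omega=2$. Theorem~\ref{th:cut} shows that a better exponent cannot come from smaller separators, but it is not a lower bound on the time of arbitrary decoders. Whether binary codes of bounded overhead can be decoded in less than $k^{\omega/2}$ operations remains open.

\end{document}
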